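\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\etad}{\eta_{\rm d}}
\newcommand{\Nin}{N_{\rm in}}
\newcommand{\Nout}{N_{\rm out}}

\begin{document}

\title{Feedback cooling of a mechanical resonator below the
detector-efficiency limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Linear feedback based on a position measurement of efficiency $\eta$
cannot cool a resonator below $(\eta^{-1/2}-1)/2$ quanta. We determine
when this limit survives nonlinear control. For a detector of fixed
strength, we prove that it bounds the time-averaged occupation under
every feedback Hamiltonian, and we find the exact optimum over all
feedback potentials. We then give an explicit multi-well potential
which brings the resonator arbitrarily close to its ground state at a
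chosen time, for any nonzero efficiency and without postselection. If
the detector can also be switched off, the limit fails for the time
average as well. For detector efficiency $\etad$ and a thermal heating
rate of $\theta$ quanta per radian, the occupation can be held at
$O(\sqrt{\theta\ln(1/\etad\theta)})$. Up to a constant and the
logarithm, this equals the best performance of linear feedback with a
perfect detector of fixed strength.
\end{abstract}

\maketitle

\section{Introduction}

Mechanical resonators can now be cooled to less than one quantum by
observing their position and feeding back a
force~\cite{Rossi,Levitated}. An early quantitative proposal was made
by Hopkins, Jacobs, Habib and Schwab~\cite{Hopkins}, who applied linear
optimal control~\cite{Doherty} to a resonator monitored by a
single-electron transistor (SET) and obtained the steady-state energy
in closed form. Their result, and the experiments that followed, respect
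the efficiency limit~\cite{Wilson,Rossi}
\begin{equation}
\bar N\ \ge\ \frac12\left(\frac{1}{\sqrt\eta}-1\right).
\label{limit}
\end{equation}
Here $\bar N$ is the mean occupation number, and $\eta$ is the ratio of
the measurement rate to the total decoherence rate. With no thermal
noise at all, $\eta$ is still only the efficiency $\etad$ of the
detector. A detector with $\etad=10^{-2}$ therefore leaves $4.5$ quanta
in the resonator, however well it is isolated. We ask here whether a
more general controller can do better.

The linear theory has been taken a long way. Danilishin {\em et
al.}~\cite{Danilishin} found the optimal linear controller for a general
linear measurement. They showed that with a perfect detector the best
occupation scales as $\sqrt\theta$, where $\theta\approx
k_BT/\hbar\omega_0Q$ for a resonator of frequency $\omega_0$ and quality
factor $Q$. Later work has optimized the detected optical
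quadrature~\cite{Habibi}, shifted the resonance by feedback~\cite{Meng},
pulsed the measurement~\cite{Vanner}, and controlled the measurement
angle~\cite{Sabbagh}. Kumasaki {\em et al.}~\cite{Kumasaki} have derived
an attainable thermodynamic cooling limit. These analyses concern
Gaussian dynamics. Beyond that setting there are formulas and
inequalities for the entropy of a monitored
system~\cite{Gough,Kobayashi}, and limits on the speed at which
finite-dimensional systems can be purified~\cite{Liu}. To our knowledge,
none of these decides whether Eq.~(\ref{limit}) holds when the
controller may apply an anharmonic potential.

We obtain three results. First, if the measurement strength is
constant, Eq.~(\ref{limit}) holds for the time average under any
feedback Hamiltonian. The same argument gives the exact minimum over
all feedback potentials, Eq.~(\ref{Estar}), which is strictly below the
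energy of Ref.~\cite{Hopkins}. Second, there is no such limit on the
occupation at a chosen time, Eq.~(\ref{pulse}). Third, with an
anharmonic potential and a switched detector, the time average itself
tends to zero with $\theta$ for every $\etad>0$, Eq.~(\ref{main}).
Neither resource achieves this without the other.

The lower bound rests on an entropy balance, a method used for classical
filters and controllers in Refs.~\cite{Mitter,Horowitz}. It is related
to the fact that Gaussian states maximize the entropy reduction in a
single approximate position measurement~\cite{Holevo}. The cooling
scheme divides the trap into wells, finds out which is occupied, and
moves that well to the origin. This is the principle of Szilard's engine
and of proposals to cool atoms by sorting them in a
lattice~\cite{Szilard}. It is also known that eigenstates of a discrete
measured observable can be prepared at any nonzero
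efficiency~\cite{Mirrahimi}, and that vibrational levels can be steered
into separate wells~\cite{Multiplex}. We design the potential by the
fast-forward method~\cite{FastForward}. What we add is a family of such
potentials that contracts the occupation of every input state, together
with bounds on the readout error and on the energy spent along the way.

In Section~\ref{sec:model} we specify the model, and in
Section~\ref{sec:fixed} we solve the steady-state problem for a detector
of fixed strength. Section~\ref{sec:wells} constructs the multi-well
scheme, and Section~\ref{sec:numbers} derives the occupations it
reaches. We close with a discussion of the idealizations involved. Three
calculations are given in appendices.

\section{Position Measurement with General Feedback}
\label{sec:model}

We use units in which $\hbar=m=\omega_0=1$, so that the energy of the
resonator is $H_0=(x^2+p^2)/2=N+1/2$. A continuous measurement of
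strength $k$ produces the record
\begin{equation}
dr=\la x\ra dt+\frac{dW}{\sqrt{8k}},
\label{record}
\end{equation}
where $W$ is a Wiener process. The state conditioned on this record
obeys~\cite{Doherty,WM}
\begin{align}
d\rho={}&-i[H(t),\rho]dt-K[x,[x,\rho]]dt\nonumber\\
&+\sqrt{2k}\,(x\rho+\rho x-2\la x\ra\rho)dW .
\label{sme}
\end{align}
The total force noise and the overall efficiency are
\begin{equation}
K=\theta+\frac{k}{\etad},\qquad \eta=\frac kK ,
\end{equation}
with $\theta=(2Q)^{-1}\coth(\hbar\omega_0/2k_BT)$ and $0<\etad\le1$.

This is the model from which the energy formula of Ref.~\cite{Hopkins}
is derived. As there, we keep the thermal force noise and neglect the
intrinsic friction, which corresponds to large $Q$ at fixed $\theta$.
For a SET with excess back-action $\beta$, of which a fraction $\kappa$
is correlated with the record, $1/\etad=1+(1-\kappa)\beta/k$. The
correlated part is a known force, which the controller can cancel.

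We allow $H(t)$ to be any Hamiltonian that depends causally on the
record. Writing $\la\cdot\ra$ for the expectation in $\rho$ and $\Ex$
for the average over records, we require only that $H(t)$ generate a
unitary evolution, and that Eq.~(\ref{sme}) have a solution with
$\Ex\la x^4\ra$ and $\Ex\la p^2\ra$ bounded on finite time intervals. An
important special case is {\em potential feedback},
\begin{equation}
H(t)=\frac{p^2}{2}+U(x,t),
\label{potential}
\end{equation}
which is what electrodes or optical traps supply. When exhibiting a
controller we take the initial state to be thermal.

The energy is always that of the original resonator, and its time
average is
\begin{equation}
\bar E=\bar N+\frac12=\limsup_{t\to\infty}\frac1t\int_0^t
\Ex\la H_0\ra\,dt' .
\label{Ebar}
\end{equation}
We denote the conditional variances by $V_x$ and $V_p$, and the
symmetrized covariance by $V_{xp}$. We also use the norm
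$\|O\|=(\Ex\la O^\dagger O\ra)^{1/2}$.

It is useful to recall why quadratic Hamiltonians obey
Eq.~(\ref{limit}). They keep a Gaussian state Gaussian, and they drop
out of the equation for $\mathcal D=V_xV_p-V_{xp}^2$, which reads
\begin{equation}
\dot{\mathcal D}=2V_x(K-4k\mathcal D).
\label{det}
\end{equation}
For constant $k$ the stationary value is $1/4\eta$, and $\la
H_0\ra\ge\sqrt{\mathcal D}$. If $k$ varies, even adaptively, we still
have $K\ge k/\etad$, so $\mathcal D$ cannot cross $1/4\etad$ from above.
Thus no combination of linear forces, parametric driving and pulsed
measurement takes a hot thermal state below $(\etad^{-1/2}-1)/2$ quanta
at any time.

\section{The Optimum for a Detector of Fixed Strength}
\label{sec:fixed}

Let $k$ be constant, and consider any controller with finite $\bar E$.
The moment equations no longer close, but the von Neumann entropy is
still unaffected by $H(t)$, and it can take the place of $\mathcal D$.

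To avoid boundary terms we use the averages
\begin{equation}
\overline{f}=\lim_{s\to0}\ s\int_0^\infty e^{-st}\,\Ex f\,dt ,
\label{abel}
\end{equation}
with the limit taken along a sequence on which the finitely many
averages below converge. Integration by parts shows that $\overline{\la
H_0\ra}\le\bar E$. It also shows that the drift of any quantity bounded
by a multiple of $\la H_0\ra$ has zero average.

Let $\lambda_i$ be the eigenvalues of $\rho$, and $X_{ij}$ the matrix
elements of $X=x-\la x\ra$ in its eigenbasis. Omitting pairs with
$\lambda_i=\lambda_j=0$, define
\begin{equation}
m_{ij}=(\lambda_i+\lambda_j)|X_{ij}|^2,\qquad
z_{ij}=\frac{|\lambda_i-\lambda_j|}{\lambda_i+\lambda_j}.
\end{equation}
Then $\sum m_{ij}=2V_x$, while $I=\sum m_{ij}z_{ij}^2$ is half the
quantum Fisher information for momentum displacements. In
Appendix~\ref{app:entropy} we show that for $\eta<1$ the entropy balance
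implies
\begin{equation}
\overline{\sum_{ij}m_{ij}\,G(z_{ij})\,(z_{ij}^2-\eta)}\le0,
\label{balance}
\end{equation}
where $G(z)=z^{-1}\ln[(1+z)/(1-z)]$.

The power series of $G$ has nonnegative coefficients, so $G$ is
increasing. Hence, on either side of $z=\sqrt\eta$,
\begin{equation}
G(z)(z^2-\eta)\ge G(\sqrt\eta)(z^2-\eta).
\end{equation}
Substituting this in Eq.~(\ref{balance}) gives
\begin{equation}
\overline I\le2\eta\,\overline{V_x}.
\label{fisher}
\end{equation}
For $\eta=1$ the same inequality follows from $z_{ij}\le1$.

We combine this with the quantum Cram\'er--Rao
inequality~\cite{Braunstein}. For $Y=p-\la p\ra-bX$, with $b$ a real
constant, we have $i=\la[X,Y]\ra=\sum(\lambda_i-\lambda_j)X_{ij}Y_{ji}$.
The Schwarz inequality gives $1\le2I\la Y^2\ra$, and a second
application gives $1\le2\overline I\;\overline{\la Y^2\ra}$. Choosing
$b=\overline{V_{xp}}/\overline{V_x}$, we obtain
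\begin{equation}
\overline{V_x}\;\overline{V_p}-\overline{V_{xp}}^{\,2}\ge\frac1{4\eta}.
\label{uncert}
\end{equation}
Since $\bar E\ge(\overline{V_x}+\overline{V_p})/2$, {\em
Eq.~(\ref{limit}) holds for every feedback Hamiltonian.} It is the exact
infimum. Indeed, adding $k\eta^{-1/2}(xp+px)$ to $H_0$ makes the
Gaussian state with $V_x=V_p=1/(2\sqrt\eta)$ and $V_{xp}=0$ stationary,
and terms linear in $x$ and $p$ can hold its means arbitrarily near
zero.

Potential feedback cannot supply terms such as $xp+px$, and for it we
can say more. Whatever $U$ may be,
\begin{align}
d\la x\ra&=\la p\ra dt+\sqrt{8k}\,V_x\,dW,\\
\frac{d}{dt}\Ex\la x^2\ra&=2\Ex\left[V_{xp}+\la x\ra\la p\ra\right].
\end{align}
The drifts of $\la x\ra^2$ and $\la x^2\ra$ both average to zero.
Setting $V=\overline{V_x}$, we therefore have
\begin{equation}
\overline{V_{xp}}=-\overline{\la x\ra\la p\ra}
=4k\overline{V_x^2}\ge4kV^2 .
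\label{cov}
\end{equation}
Because $\la x\ra^2+\la p\ra^2\ge-2\la x\ra\la p\ra$, the means
contribute at least $\overline{V_{xp}}$ to the energy. Using
Eq.~(\ref{uncert}) to bound $\overline{V_p}$, we find
\begin{align}
\bar E&\ge\frac1{8\eta V}+\frac{(V+\overline{V_{xp}})^2}{2V}\nonumber\\
&\ge\frac1{8\eta V}+\frac V2(1+4kV)^2\equiv e(V).
\end{align}
The function $e$ is strictly convex. Its minimum lies at $V=\zeta/4k$,
where $\zeta$ is the positive root of
\begin{equation}
\zeta^2(1+\zeta)(1+3\zeta)=4kK .
\end{equation}
Every potential feedback thus has $\bar E\ge E_*$, with
\begin{equation}
E_*=\frac{1+2\zeta}{2\sqrt\eta}\sqrt{\frac{1+\zeta}{1+3\zeta}} .
\label{Estar}
\end{equation}

This value is also an exact infimum. Take $U=\Omega^2x^2/2-Fx$ with
\begin{align}
\Omega^2&=1+4\zeta+2\zeta^2,\\
F&=\Omega^2\la x\ra-\la p\ra-\gamma(\la x\ra+\la p\ra).
\end{align}
The covariances then obey the Kalman equations
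\begin{align}
\dot V_x&=2V_{xp}-8kV_x^2,\nonumber\\
\dot V_{xp}&=V_p-\Omega^2V_x-8kV_xV_{xp},\\
\dot V_p&=2K-2\Omega^2V_{xp}-8kV_{xp}^2 .\nonumber
\end{align}
They converge to the unique positive definite fixed point~\cite{WM},
which by substitution is $V_x=\zeta/4k$, $V_{xp}=\zeta V_x$,
$V_p=(1+2\zeta)^2V_x$. The sum $\la x\ra+\la p\ra$ relaxes at rate
$\gamma$, and $\la x\ra$ follows it at unit rate. The resulting energy
is $E_*+2k(V_x+V_{xp})^2/\gamma$, which tends to $E_*$ at large gain.

For comparison, the large-gain energy of Ref.~\cite{Hopkins} at
$\kappa=0$ is $e(\zeta_0/4k)$, where $\zeta_0^2(1+\zeta_0^2)=4kK$. Since
$\zeta_0\ne\zeta$, it always exceeds $E_*$, and the ratio of $E_*$ to it
tends to $2/3^{3/4}\approx0.88$ for large $kK$. The controller that
attains $E_*$ is linear, and the penalty $V_{xp}$ is familiar from the
linear theory~\cite{Danilishin}. The new content of Eq.~(\ref{Estar}) is
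that no anharmonic, time-dependent or adaptive potential improves on it.

\section{Feedback with a Multi-well Potential}
\label{sec:wells}

The argument above constrains only time averages, and it needs $k$ to be
constant. We now construct a scheme that exploits both restrictions.

Choose a positive probability density $n(x,t)$ and a velocity field
$v(x,t)$ with $\partial_tn+(nv)'=0$, where a prime denotes $\partial_x$.
Let $u=n'/2n$ and $\Phi=\int_0^xv\,dx'$. Then $\chi=\sqrt n\,e^{i\Phi}$
solves the Schr\"odinger equation in the potential~\cite{FastForward}
\begin{equation}
U=\tfrac12(u'+u^2-v^2)-\partial_t\Phi .
\label{U}
\end{equation}
The resonator will not be in the state $\chi$. To measure its distance
from $\chi$ we use the operator that annihilates it,
\begin{equation}
\Pi=p-w,\qquad w=-i\chi'/\chi=v-iu .
\end{equation}
The Schr\"odinger equation gives $\partial_tw=-ww'+iw''/2-U'$. Together
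with $i[H,w]=w'p-iw''/2$, this yields
\begin{equation}
\partial_t\Pi+i[H,\Pi]=-w'\,\Pi .
\end{equation}
We also have $[x,[x,\Pi^\dagger\Pi]]=-2$. For any prescribed width
$\sigma(t)$, the quantity $R=\sigma^2\|\Pi\|^2/2$ therefore obeys the
exact equation
\begin{equation}
\dot R=K\sigma^2-\sigma^2\,\Ex\Big\la\Pi^\dagger
\Big(v'-\frac{\dot\sigma}{\sigma}\Big)\Pi\Big\ra .
\label{Rdot}
\end{equation}
When $\chi$ is the ground state of $H_0$ and $\sigma=1$, $R$ is the mean
occupation. For a single Gaussian it is the Lewis--Riesenfeld
invariant~\cite{Lewis}, up to a constant, and in general it resembles
the modulated energies of fluid mechanics~\cite{Brenier}.
Equation~(\ref{Rdot}) shows that a flow which stretches space everywhere
reduces $R$, whatever the state.

We need such a flow which also ends in narrow, separated peaks. Let
\begin{equation}
n=\sum_{j\in\mathbb Z}\nu_j\,g_j^2,\qquad
g_j^2=\frac{e^{-(x-j\ell)^2/\sigma^2}}{\sqrt\pi\,\sigma},
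\label{comb}
\end{equation}
with spacing $\ell(t)$ and fixed normalized weights $\nu_j\propto
e^{-\alpha j^2}$, $\alpha>0$. At $\ell=0$ and $\sigma=1$ this is the
ground-state density. The share of peak $j$ at the point $x$ is
\begin{equation}
\pi_j(x)=\frac{\nu_jg_j^2}{n}\propto e^{-A(j-\mu)^2},
\end{equation}
where $A=\alpha+\ell^2/\sigma^2$ and $\mu=\ell x/(\sigma^2A)$. Let
$J(x)$ and $D(x)$ be the mean and variance of $j$ under $\pi_j$, so that
$J'=2\ell D/\sigma^2$. Averaging over the peaks gives
\begin{equation}
u=-\frac{x-\ell J}{\sigma^2},\qquad
v=\dot\ell J+\frac{\dot\sigma}{\sigma}(x-\ell J),
\label{uv}
\end{equation}
and this $v$ satisfies the continuity equation because the velocity
field of each peak does. Differentiating, we find
\begin{equation}
v'-\dot\sigma/\sigma=\dot A\,D .
\label{stretch}
\end{equation}
Equations~(\ref{U}) and (\ref{uv}) specify the potential. Since $J-\mu$
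is smooth and periodic in $\mu$, the force $-U'$ and all its spatial
derivatives grow at most linearly in $x$. Moments of $x$ and $p$ of
every order therefore remain finite, which justifies the manipulations
used here and in Appendices~\ref{app:read} and \ref{app:energy}.

The variance $D$ has a lower bound independent of $x$, which follows
from the Chapman--Robbins argument~\cite{Chapman}. We have
$\sum_j(j-J)(\pi_{j-1}-\pi_j)=1$ and
$\pi_{j-1}^2/\pi_j=e^{2A}\pi_{j-2}$, so that
\begin{equation}
1\le D\sum_j\frac{(\pi_{j-1}-\pi_j)^2}{\pi_j}=D\,(e^{2A}-1).
\end{equation}
Whenever $\dot A\ge0$, Eqs.~(\ref{Rdot}) and (\ref{stretch}) thus give
$\dot R\le K\sigma^2-2\dot AR/(e^{2A}-1)$, and hence
\begin{equation}
\frac{d}{dt}\left[(1-e^{-2A})R\right]\le(1-e^{-2A})K\sigma^2 .
\label{contract}
\end{equation}
No adiabatic approximation has been made.

One round of cooling consists of four stages. In each, the parameters
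vary smoothly and monotonically, starting and ending at rest.

(i) {\em Splitting.} With $\sigma=1$, increase $\ell$ from $0$ to
$L\ge1$.

(ii) {\em Narrowing.} Reduce $\sigma$ to $\sigma_0\le1$. This stage may
be omitted if $\sigma_0=1$.

(iii) {\em Reading.} Hold the potential fixed for a time
$\tau\le\sigma_0^2$, measuring with strength $k$. If $r$ is the record
integrated over this stage, let $\hat\jmath$ be the integer nearest to
$r/(\tau L)$.

(iv) {\em Returning.} Replace $n$ by a single Gaussian of width
$\sigma_0$ centered at $x_0=\hat\jmath L$. Bring $x_0$ to $0$ and
$\sigma$ to $1$, using Eq.~(\ref{U}) with $v=\dot
x_0+(\dot\sigma/\sigma)(x-x_0)$. This potential is harmonic.

The only information fed back is the integer $\hat\jmath$, and every
outcome is kept.

Let $\Nin$ and $\Nout$ be the values of $\Ex\la N\ra$ before and after
the round. Let $h=\int K\sigma^2dt$ be the heating over the round, and
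$h_1$ the part accumulated in stages (i)--(iii). In these stages $A$
rises from $\alpha$ to more than $1$. By Eq.~(\ref{contract}), the value
of $R$ at the end of the reading satisfies
\begin{equation}
R_-\le\frac{1-e^{-2\alpha}}{1-e^{-2}}\Nin+h_1\le3\alpha\Nin+h_1 .
\end{equation}
Replacing $n$ changes $R_-$ to a new value $R_+$.
Appendix~\ref{app:read} bounds this change, allowing for wrong
identifications and for motion between the wells during the reading. The
result is
\begin{align}
R_+&\le128R_-+\delta,\label{jump}\\
\delta&=16\,e^{-L^2/64\sigma_0^2}
+\frac{4}{k\tau\sigma_0^2}\,e^{-k\tau L^2/16}.\label{delta}
\end{align}
In stage (iv) we have $v'=\dot\sigma/\sigma$, so $R$ grows by exactly
$h-h_1$, and it ends equal to $\Nout$. Altogether,
\begin{equation}
\Nout\le384\,\alpha\Nin+128\,h+\delta .
\label{round}
\end{equation}

\section{Achievable Occupation Numbers}
\label{sec:numbers}

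We begin with a detector that is always on. In the SET example of
Ref.~\cite{Hopkins} at a gate voltage of 1~V, the quoted parameters are
$k=4.2\beta$, $\theta=209\beta$ and $\kappa=0.633$, so that
$\eta\approx0.0197$. Section~\ref{sec:fixed} shows that no controller
can have $\bar N$ below about $3.07$. The value $3.09$ reported there is
thus within about one percent of the optimum over all Hamiltonians.

The same detector can do much better at a chosen time. Take
$\sigma_0=1$, and let stages (i), (iii) and (iv) each last $\tau\le1$.
Then $h=3K\tau$, and Eq.~(\ref{round}) becomes
\begin{align}
\Nout\le{}&384(\alpha\Nin+K\tau)\nonumber\\
&+16\,e^{-L^2/64}+\frac4{k\tau}\,e^{-k\tau L^2/16}.
\label{pulse}
\end{align}
Choosing first $\alpha$ and $\tau$ small, and then $L$ large, makes the
right-hand side as small as we wish. {\em For any $k>0$ and any finite
$K$, potential feedback brings the occupation arbitrarily close to zero
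in an arbitrarily short time.} The reason is that the heating during the
reading, $K\tau$, does not depend on the spacing of the wells, whereas
their distinguishability, $k\tau L^2$, does. There is no conflict with
Section~\ref{sec:fixed}, because $\la H_0\ra$ is large while the wells
are apart.

Now suppose that the detector can be switched off, leaving $K=\theta$.
We turn it on only in stage (iii), and between rounds we leave the
resonator under $H_0$ for a time $t_{\rm w}$, during which it gains
$\theta t_{\rm w}$ quanta. Fix $\alpha=1/768$, and let stages (i), (ii)
and (iv) each last unit time. The average in Eq.~(\ref{Ebar}) includes
the rounds themselves. Appendix~\ref{app:energy} shows that, when $h$
and $\delta$ are bounded by numerical constants,
\begin{equation}
\int_{\rm round}\Ex\la H_0\ra\,dt\le c\,(1+\Nin)
\left(L^2+\ln\sigma_0^{-2}\right).
\label{cost}
\end{equation}
Here and below $c$ denotes a numerical constant, which may change from
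line to line.

Let $M=\ln(1/\etad\theta)$, and assume that $M\ge1$ and $\theta M\le1$.
We choose
\begin{equation}
\sigma_0^2=\tau=\frac1k=\etad\theta,\quad L^2=32M,\quad
t_{\rm w}=\sqrt{\frac M\theta}.
\label{choice}
\end{equation}
Then $h\le4\theta+k\tau\sigma_0^2/\etad=5\theta$, and
$\delta\le20e^{-M}\le20\theta$. By Eq.~(\ref{round}), the occupations at
the start of successive rounds obey
\begin{equation}
\Nin^{\rm next}\le\tfrac12\Nin+660\,\theta+\theta t_{\rm w},
\end{equation}
so their upper limit is at most $2\theta t_{\rm w}+1320\,\theta\le
c\sqrt{\theta M}$. This also bounds the occupation during the waits. By
Eq.~(\ref{cost}), the rounds add at most $cM/t_{\rm w}=c\sqrt{\theta M}$
to the time average. We conclude that
\begin{equation}
\bar N\le c\,\sqrt{\theta\,\ln\frac1{\etad\theta}}\ ,
\label{main}
\end{equation}
with $c$ independent of both $\theta$ and $\etad$.

For any $\etad<1$, this falls below the efficiency limit by a factor
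that grows without bound as $\theta\to0$. It may also be compared with a
perfect detector of fixed strength. For $\etad=1$ and $\theta\ll k\ll1$,
Eq.~(\ref{Estar}) gives $\bar N\approx\theta/4k+k$. The minimum is
$\sqrt\theta$, in agreement with Ref.~\cite{Danilishin}. Inefficiency
therefore costs at most a constant times the square root of a logarithm.

The choice~(\ref{choice}) uses short, strong measurement pulses, but
these are not needed to pass the limit. Suppose that the detector has
any fixed strength $k>0$ when it is on, and let $0<\varepsilon<1$. Take
$\sigma_0=1$, choose $\tau\le1$ with $k\tau/\etad\le\varepsilon$, and
choose $L$ so that $\delta\le\varepsilon$. Then
$\Nout\le\Nin/2+129\varepsilon+512\theta$. With $t_{\rm
w}=\theta^{-1/2}$, the same reasoning gives, for $\theta\le1$,
\begin{equation}
\bar N\le258\,\varepsilon+cL^2\sqrt\theta .
\end{equation}
Since $L$ does not depend on $\theta$, and $\varepsilon$ is arbitrary,
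the least achievable $\bar N$ again vanishes as $\theta\to0$.

\section{Discussion and Conclusion}

For time-averaged cooling there are four cases. With a detector of fixed
strength, the efficiency limit holds for quadratic Hamiltonians, and by
Eq.~(\ref{uncert}) for all others too. With a switched detector it still
holds, with $\etad$ in place of $\eta$, for quadratic Hamiltonians
acting on a hot thermal state. With a switched detector and an
anharmonic potential it fails, and the occupation tends to zero with the
thermal noise. In all four cases the measurement is the only route by
which entropy leaves the resonator. Sideband cooling and coherent
feedback provide other routes, and lie outside this comparison.

Our results are statements about Eq.~(\ref{sme}), which neglects
friction and treats the noise as white on the time scale of the control.
We have also assumed noiseless actuation, with no delay and no limit on
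the strength of the potential, and that the excess back-action vanishes
when the detector is off. The multi-well potential must have structure
on the scale of the zero-point motion or finer, which is a severe
demand. Moreover, we have not optimized the constants in
Eqs.~(\ref{round}) and (\ref{main}), and they are large. We therefore
claim no steady-state advantage for the multi-well scheme at the value
$\theta\approx0.017$ of the device in Ref.~\cite{Hopkins}.

We do not know whether the exponent of $\theta$ in Eq.~(\ref{main}) is
optimal for a switched detector, nor how much of the gain survives with
only two wells. The results do show where improvements should be sought.
At fixed measurement strength, a linear controller with the right spring
constant is already the best potential feedback. To go further one must
control both the shape of the trap and the timing of the measurement.

\appendix

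\section{The Entropy Balance}
\label{app:entropy}

The entropy $S=-\Tr\rho\ln\rho$ is singular at small eigenvalues, so we
regularize it. For $\epsilon>0$ let $S_\epsilon=\Tr f(\rho)$, with
\begin{equation}
f(\lambda)=c_\epsilon\lambda-\int_\epsilon^\infty(y-\epsilon)
\left[\frac1{y+\lambda}-\frac1y+\frac\lambda{y^2}\right]dy,
\end{equation}
and $c_\epsilon$ chosen so that $f(1)=0$. Then $f(0)=0$ and
$f''=-1/(\lambda+\epsilon)$. Both $f$ and $-\lambda\ln\lambda-f$ are
concave and vanish at $0$ and $1$, so $0\le S_\epsilon\le S$. The Gibbs
variational principle gives $S\le\la H_0\ra+\ln\Tr e^{-H_0}\le\la
H_0\ra$.

Expanding the resolvent shows that $S_\epsilon$ is twice differentiable
in the Hilbert--Schmidt norm at fixed trace. Its second derivative in a
Hermitian direction $O$ is $-\sum\Lambda_{ij}|O_{ij}|^2$, where
\begin{equation}
\Lambda_{ij}=\int_\epsilon^\infty\!\frac{dy}{(y+\lambda_i)(y+\lambda_j)}
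=-\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}
\end{equation}
is at most $1/\epsilon$. We remove $H(t)$ from Eq.~(\ref{sme}) by
passing to the interaction picture, which leaves $S_\epsilon$ unchanged.
The remaining coefficients have finite mean-square Hilbert--Schmidt norm
because $\Ex\la x^4\ra$ is finite, so It\^o's formula applies.

The double commutator contributes
$K\sum\Lambda_{ij}(\lambda_i-\lambda_j)^2|X_{ij}|^2$ to the drift of
$S_\epsilon$. The noise term has matrix elements
$\sqrt{2k}(\lambda_i+\lambda_j)X_{ij}$, and contributes
$-k\sum\Lambda_{ij}(\lambda_i+\lambda_j)^2|X_{ij}|^2$. Thus
\begin{equation}
\frac{d}{dt}\Ex S_\epsilon
=K\,\Ex\sum_{ij}m_{ij}G^\epsilon_{ij}(z_{ij}^2-\eta),
\label{dS}
\end{equation}
where $G^\epsilon_{ij}=(\lambda_i+\lambda_j)\Lambda_{ij}$.

Multiply by $se^{-st}$ and integrate over time. Since $0\le
S_\epsilon\le\la H_0\ra$, the left side is at most $s^2\int_0^\infty
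e^{-st}\Ex\la H_0\ra dt$. This bound is independent of $\epsilon$, and
vanishes as $s\to0$. On the right, $G^\epsilon_{ij}$ increases to
$G(z_{ij})$ as $\epsilon\to0$, and the negative terms sum to at most
$2\eta G(\sqrt\eta)V_x$ in magnitude. We may therefore apply monotone
convergence to the positive and negative terms separately. Taking
$\epsilon\to0$ and then $s\to0$ gives Eq.~(\ref{balance}).

\section{The Error in Identifying the Well}
\label{app:read}

We first attach a well label to the position. Decompose $\rho$ into
pure states $\psi=\chi\phi$, and set $\psi_j=\sqrt{\nu_j}\,g_j\phi$, so
that $|\psi_j|^2=\pi_j|\psi|^2$. This defines a joint probability
distribution for $x$, the record and a label $j$, in which $j$ has the
law $\pi_j(x)$ given the other two. We extend $\|\cdot\|$ to mean the
root mean square in this distribution. The label is only a device for
calculation.

The lowering operator of well $j$ is
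$a_j=[(x-j\ell)/\sigma+\sigma\partial_x]/\sqrt2$. We have
$a_j\psi_j=\sigma\sqrt{\nu_j/2}\,g_j\phi'$ and $\Pi\psi=-i\chi\phi'$.
Therefore $R$ is the average of $\sum_j\int|a_j\psi_j|^2dx$, that is,
the mean occupation within the labeled well. In particular
$\|x-j\ell\|^2\le\sigma^2(2R+1)$. Since $-\sigma^2u$ is the conditional
mean of $x-j\ell$, it follows that
\begin{equation}
\|u\|\le\sqrt{2R+1}/\sigma .
\label{ubound}
\end{equation}

Now consider the end of stage (iii). Let $d=L/8$ and
$q(y)=\max(|y|-d,0)$. For a centered Gaussian variable $Y$ of variance
$\Sigma^2$, shifting the variable of integration by $d$ gives
\begin{equation}
\|q(Y)\|\le\Sigma\,e^{-d^2/4\Sigma^2}.
\label{tail}
\end{equation}
Split each $\psi_j$ into its component along $g_j$ and the orthogonal
remainder. For the first we use Eq.~(\ref{tail}) with
$\Sigma^2=\sigma_0^2/2$. For the second we use
$q(x-jL)^2\le\sigma_0^2(2a_j^\dagger a_j+1)$, together with $a_j^\dagger
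a_j\ge1$ on that subspace. The triangle inequality gives
\begin{equation}
\|q(x-jL)\|\le\sigma_0\sqrt{3R_-}
+\frac{\sigma_0}{\sqrt2}\,e^{-d^2/2\sigma_0^2}.
\label{tail1}
\end{equation}

Next we compare the final position with the record. Measure $t$ and $r$
from the start of stage (iii). For a real function $P(x,r,t)$,
Eqs.~(\ref{record}) and (\ref{sme}) and It\^o's rule give
\begin{align}
\frac d{dt}\Ex\la P\ra={}&\Ex\Big\la\partial_tP+x\,\partial_rP
+\frac{\partial_r^2P}{16k}\Big\ra\nonumber\\
&+\mathrm{Re}\,\Ex\la(\partial_xP)\,p\ra .
\label{joint}
\end{align}
We take $P$ to be the mean of $q[(r-tx+Y_t)/\tau]^2$ over an auxiliary
centered Gaussian $Y_t$ of variance $(\tau-t)/8k$. As a function of
$r-tx$ and $t$ it solves the backward heat equation, so the first line
on the right of Eq.~(\ref{joint}) vanishes. In the second line we may
replace $p$ by $\Pi=p+iu$, because $v=0$ and $u\,\partial_xP$ is real.

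Since $q$ has Lipschitz constant one, $|\partial_xP|\le2(t/\tau)\sqrt
P$, and so
\begin{equation}
\frac d{dt}\sqrt{\Ex\la P\ra}\le\frac t\tau\|\Pi\| .
\end{equation}
During this stage $R$ increases, so $\|\Pi\|\le\sqrt{2R_-}/\sigma_0$. We
integrate, and bound the initial value by Eq.~(\ref{tail}) with variance
$\Delta^2=1/(8k\tau)$. This gives
\begin{equation}
\|q(r/\tau-x)\|\le\Delta\,e^{-d^2/4\Delta^2}
+\frac{\tau}{2\sigma_0}\sqrt{2R_-}.
\label{tail2}
\end{equation}

Let $\xi=r/\tau-jL$. If $\hat\jmath\ne j$, then $|\xi|\ge L/2$, and
$L|\hat\jmath-j|\le|\xi|+L/2\le4(|\xi|-2d)$. In every case, therefore,
\begin{equation}
L|\hat\jmath-j|\le4q(x-jL)+4q(r/\tau-x).
\label{rounding}
\end{equation}
Replacing $n$ by the single Gaussian changes $\Pi$ by
$iL(\hat\jmath-J)/\sigma_0^2$. As $J$ is the conditional mean of $j$, we
have $\|\hat\jmath-J\|\le\|\hat\jmath-j\|$, and hence
\begin{equation}
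\sqrt{2R_+}\le\sqrt{2R_-}+L\|\hat\jmath-j\|/\sigma_0 .
\end{equation}
Inserting Eqs.~(\ref{tail1}), (\ref{tail2}) and (\ref{rounding}), and
using $\tau\le\sigma_0^2$, we obtain
\begin{align}
\sqrt{R_+}\le{}&(3+2\sqrt6)\sqrt{R_-}+2e^{-d^2/2\sigma_0^2}\nonumber\\
&+2\sqrt2\,(\Delta/\sigma_0)\,e^{-d^2/4\Delta^2}.
\end{align}
Equations~(\ref{jump}) and (\ref{delta}) follow from $3+2\sqrt6<8$ and
$(y_1+y_2+y_3)^2\le2y_1^2+4y_2^2+4y_3^2$.

\section{The Energy During a Round}
\label{app:energy}

Here we derive Eq.~(\ref{cost}), with $\alpha=1/768$. Let $B^2$ be the
largest value of $2R+1$ during the round. The bounds of
Section~\ref{sec:wells} give $B^2\le c(1+\Nin)$. Both $\|\Pi\|$ and
$\|u\|$ are at most $B/\sigma$, the latter by Eq.~(\ref{ubound}), which
also holds for a single Gaussian. From $p=\Pi+v-iu$ and
$d\|x\|^2/dt=2\,\mathrm{Re}\,\Ex\la x(\Pi+v)\ra$ we have
\begin{equation}
\|p\|\le\|v\|+\frac{2B}\sigma,\qquad
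\frac{d\|x\|}{dt}\le\|v\|+\frac B\sigma .
\label{growth}
\end{equation}
Initially $\|x\|\le B$. In what follows $t$ is measured from the start
of each stage.

In stage (i) take $\ell=L\sin^2(\pi t/2)$, so that $v=\dot\ell J$ with
$0\le\dot\ell\le2L$. While $\ell\le1$, the variance $D$ is bounded by a
constant, since it is periodic in $\mu$ and jointly continuous in $\mu$
and $A\in[\alpha,\alpha+1]$. As $J(0)=0$, this gives $|J|\le c|x|$.
Gronwall's inequality applied to Eq.~(\ref{growth}) then gives
$\|x\|\le cB$ and $\|J\|\le cB$. Once $\ell\ge1$, we use $\ell J=x+u$ to
write $\|J\|\le Z\equiv(\|x\|+B)/\ell$. Equation~(\ref{growth}) gives
$\dot Z\le B/\ell\le B$, so $Z\le cB$. Thus $\|x\|$ and $\|p\|$ are at
most $cLB$ throughout the stage.

In stages (ii) and (iv) take
\begin{equation}
\sigma^4=\sigma_0^4\cos^2(\pi y/2)+\sin^2(\pi y/2),
\end{equation}
with $y=1-t$ and $y=t$ respectively. Then $|\dot\sigma|\le1/\sigma$ and
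$\sigma^2\ge\max(\sigma_0^2,y)$, so that over either stage
\begin{equation}
\int\frac{dt}\sigma\le2,\qquad
\int\frac{dt}{\sigma^2}\le1+\ln\sigma_0^{-2}.
\label{ints}
\end{equation}
In stage (ii), $v=-\sigma\dot\sigma u$. Hence $\|p\|\le3B/\sigma$, and
$\|x\|$ grows by at most $4B$. In stage (iii), $v=0$ and
$\tau\le\sigma_0^2$. Hence $\int\|p\|^2dt\le4B^2$, and $\|x\|$ grows by
at most $B$.

In stage (iv) take $x_0=\hat\jmath L\cos^2(\pi t/2)$. Throughout this
stage $\|x-x_0\|\le\sigma B$. At its start this gives $\|\hat\jmath
L\|\le cLB$, and so $\|x\|\le cLB$ until the end of the round. Finally,
$v=\dot x_0-\sigma\dot\sigma u$ gives $\|p\|\le cLB+3B/\sigma$.
Integrating $\Ex\la H_0\ra=(\|x\|^2+\|p\|^2)/2$ over the four stages,
with the help of Eq.~(\ref{ints}), gives Eq.~(\ref{cost}).

\begin{thebibliography}{99}

\bibitem{Rossi} M. Rossi, D. Mason, J. Chen, Y. Tsaturyan, and
A. Schliesser, Nature {\bf 563}, 53 (2018).

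\bibitem{Levitated} L. Magrini {\em et al.}, Nature {\bf 595}, 373
(2021); F. Tebbenjohanns {\em et al.}, Nature {\bf 595}, 378 (2021).

\bibitem{Hopkins} A. Hopkins, K. Jacobs, S. Habib, and K. Schwab,
Phys. Rev. B {\bf 68}, 235328 (2003). Formulas and numbers are quoted
from the February 2003 preprint.

\bibitem{Doherty} A.C. Doherty and K. Jacobs, Phys. Rev. A {\bf 60},
2700 (1999).

\bibitem{Wilson} D.J. Wilson {\em et al.}, Nature {\bf 524}, 325 (2015).

\bibitem{Danilishin} S. Danilishin {\em et al.}, arXiv:0809.2024.

\bibitem{Habibi} H. Habibi, E. Zeuthen, M. Ghanaatshoar, and
K. Hammerer, arXiv:1604.05097.

\bibitem{Meng} C. Meng and W.P. Bowen, arXiv:2402.17460.

\bibitem{Vanner} M.R. Vanner {\em et al.}, Proc. Natl. Acad. Sci. USA
{\bf 108}, 16182 (2011).

\bibitem{Sabbagh} R. Sabbagh, O. Movilla Miangolarra, A.N. Jordan, and
T.T. Georgiou, arXiv:2611.00410.

\bibitem{Kumasaki} K. Kumasaki, T. Yada, K. Funo, and T. Sagawa,
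arXiv:2503.04270.

\bibitem{Gough} J.E. Gough and N.H. Amini, arXiv:2407.06378.

\bibitem{Kobayashi} K. Kobayashi, arXiv:2506.12603.

\bibitem{Liu} J. Liu, Z. Wang, F. Li, and D. Ma, arXiv:2607.07434;
arXiv:2607.09118.

\bibitem{Mitter} S.K. Mitter and N.J. Newton, J. Stat. Phys. {\bf 118},
145 (2005).

\bibitem{Horowitz} J.M. Horowitz and H. Sandberg, New J. Phys.
{\bf 16}, 125007 (2014).

\bibitem{Holevo} A.S. Holevo and V.I. Yashin, arXiv:2006.04383.

\bibitem{Szilard} L. Szilard, Z. Phys. {\bf 53}, 840 (1929);
D.S. Weiss {\em et al.}, Phys. Rev. A {\bf 70}, 040302 (2004).

\bibitem{Mirrahimi} M. Mirrahimi and R. van Handel, SIAM J. Control
Optim. {\bf 46}, 445 (2007).

\bibitem{Multiplex} S. Mart\'inez-Garaot {\em et al.}, Phys. Rev. Lett.
{\bf 111}, 213001 (2013).

\bibitem{FastForward} S. Masuda and K. Nakamura, Proc. R. Soc. A
{\bf 466}, 1135 (2010); E. Torrontegui, S. Mart\'inez-Garaot,
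A. Ruschhaupt, and J.G. Muga, Phys. Rev. A {\bf 86}, 013601 (2012).

\bibitem{WM} H.M. Wiseman and G.J. Milburn, {\em Quantum Measurement and
Control} (Cambridge University Press, Cambridge, 2010).

\bibitem{Braunstein} S.L. Braunstein and C.M. Caves, Phys. Rev. Lett.
{\bf 72}, 3439 (1994).

\bibitem{Lewis} H.R. Lewis and W.B. Riesenfeld, J. Math. Phys. {\bf 10},
1458 (1969).

\bibitem{Brenier} Y. Brenier, Commun. Partial Differ. Equ. {\bf 25}, 737
(2000).

\bibitem{Chapman} D.G. Chapman and H. Robbins, Ann. Math. Stat.
{\bf 22}, 581 (1951); J.M. Hammersley, J. R. Stat. Soc. B {\bf 12}, 192
(1950).

\end{thebibliography}
\end{document}
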